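\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{\bf Counterexamples to the loom conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\let\thefootnote\relax\footnote{Mathematics Subject Classifications: 05C65, 05C70, 05C72, 05D15}}

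\begin{abstract}
An $(r,s)$-loom consists of an $r$-uniform hypergraph $\cA$ and an $s$-uniform
hypergraph $\cB$ such that each is the family of minimum covers of the other,
and every edge of $\cA$ meets every edge of $\cB$ in exactly one vertex.
Aharoni, Berger, Briggs, Guo and Zerbib \cite{ABBGZ} conjectured that the
fractional covering number of $\cA\cup\cB$ is always $\max(r,s)$. They showed
that this would imply a conjecture of Gy\'arf\'as and Lehel.

The loom conjecture was proved for $r=s=3$ in \cite{ABBGZ}, and recently for
$r=s=4$ by Guo \cite{Guo}.

We disprove it for all $r,s\ge 7$, starting from an explicit $(7,7)$-loom on $50$
vertices.

Next we show that the fractional covering number need not even grow with the
uniformity: for every $r$ there is an $(r,r)$-loom in which it is below an
absolute constant.

Finally we construct a counterexample with $r=3$. Consequently the conjecture
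fails for all but finitely many pairs $(r,s)$ with $r,s\ge 3$.
\end{abstract}

\section{Introduction}

We identify a finite hypergraph $\cH$ with its set of edges, and write $V(\cH)$
for the union of the edges. It is $r$-uniform if every edge has $r$ elements. A
\emph{cover} of $\cH$ is a set meeting all edges, and a cover is \emph{exact} if it
meets each edge in a single vertex. Two hypergraphs are \emph{cross-intersecting}
if every edge of one is a cover of the other, and they are \emph{orthogonal} if
all these covers are exact. We write $[n]=\{1,\dots,n\}$ and
$g(S)=\sum_{x\in S}g(x)$.

A \emph{fractional cover} of $\cH$ is a nonnegative function $g$ on the vertices
with $g(e)\ge1$ for every edge $e$. A \emph{fractional matching} is a nonnegative
function on the edges whose sum over the edges through any vertex is at most $1$.
We use the covering number and the fractional covering number:
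\[\tau(\cH)=\min\{|C| : C \textrm{ is a cover of } \cH\},\]
\[\tau^*(\cH)=\min\{g(V(\cH)) : g \textrm{ is a fractional cover of } \cH\}.\]
Clearly $\tau^*\le\tau$. By linear programming duality, $\tau^*(\cH)$ is also the
largest total weight of a fractional matching.

Gy\'arf\'as and Lehel (see \cite{Gy,CFGLT}) proposed the following companion of
Ryser's conjecture: if two nonempty cross-intersecting $r$-uniform hypergraphs are
$r$-partite with the same classes, then their union has a cover of size at most $2r-2$.
For $r\le5$ this is proved in \cite{CFGLT}. Aharoni, Berger, Briggs, Guo and Zerbib
\cite{ABBGZ} observed that any counterexample extends to a structure of the
following kind.

\begin{defn}
An \emph{$(r,s)$-loom} is an orthogonal pair $(\cA,\cB)$ such that $\cA$ is
$r$-uniform, $\cB$ is $s$-uniform, $\cA$ is the family of all minimum covers of
$\cB$, and $\cB$ is the family of all minimum covers of $\cA$.
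\end{defn}

In such a loom $\tau(\cA)=s$, $\tau(\cB)=r$ and $V(\cA)=V(\cB)$. The simplest
example is the \emph{standard} $(r,s)$-loom, where $\cA$ consists of $s$ disjoint
$r$-sets and $\cB$ consists of their $r^s$ transversals. The main conjecture of
\cite{ABBGZ} is the following; we call it the loom conjecture.

\begin{conj}[{\cite[Conjecture 4.1]{ABBGZ}}]\label{conj:loom}
Every $(r,s)$-loom $(\cA,\cB)$ satisfies $\tau^*(\cA\cup\cB)=\max(r,s)$.
\end{conj}

The inequality $\tau^*(\cA\cup\cB)\le\max(r,s)$ always holds; it goes back to
Aharoni and Kessler \cite{AK}. A stronger form of the conjecture
\cite[Conjecture 4.2]{ABBGZ} says that $\tau^*(\cA)=s$ and $\tau^*(\cB)=r$. For
$r=s$ either form implies that the loom has exactly $r^2$ vertices, and this in
turn implies the Gy\'arf\'as--Lehel conjecture for the same $r$ \cite{ABBGZ,Guo}.
Both forms are easy when $\min(r,s)\le2$ (see Remark \ref{rem:two}). They were
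proved for $(3,3)$-looms in \cite{ABBGZ}, and very recently Guo \cite{Guo} proved
them for $(4,4)$-looms.

Here we show that Conjecture \ref{conj:loom}, and hence its stronger form, is false.
In Section \ref{sec:seven} we describe a $(7,7)$-loom with $50$ vertices and
$\tau^*(\cA\cup\cB)\le 20/3$, and we extend it to all $r,s\ge7$. For $(r,r)$-looms
this leaves only $r=5$ and $r=6$, which we could not decide.

One may still hope that the conjecture is true approximately. In Section
\ref{sec:bounded} we rule this out by constructing, for every $r$, an $(r,r)$-loom
with $\tau^*(\cA\cup\cB)=O(1)$. In Section \ref{sec:three} we show that it does not
help to keep one uniformity small either: there are counterexamples for all
$r\ge3$ and $s\ge29$. We make no claim about the Gy\'arf\'as--Lehel conjecture itself.

All our examples are obtained by the blow-up operation of \cite[Section 5]{ABBGZ}.
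It is convenient to phrase it with weights.

\begin{defn}\label{def:frame}
An \emph{$(r,s)$-frame} is an orthogonal pair $(\cP,\cQ)$ on a set $X$, together
with positive integer weights $u$ and $w$ on $X$, such that
\begin{description}
\item[(i)] the minimum $u$-weight of a cover of $\cQ$ is $r$, and $\cP$ is the
family of covers attaining it;
\item[(ii)] the minimum $w$-weight of a cover of $\cP$ is $s$, and $\cQ$ is the
family of covers attaining it.
\end{description}
For each $x\in X$ let $(\cA_x,\cB_x)$ be a $(u(x),w(x))$-loom, on pairwise
disjoint vertex sets. The \emph{blow-up} of the frame by these looms is the pair
\[\cA=\Big\{\bigcup_{x\in p}a_x : p\in\cP,\ a_x\in\cA_x\Big\},\qquad
  \cB=\Big\{\bigcup_{x\in q}b_x : q\in\cQ,\ b_x\in\cB_x\Big\}.\]
The blow-up is \emph{standard} if all the looms $(\cA_x,\cB_x)$ are standard.
\end{defn}

Note that a loom with constant weights is a frame. The first assertion of the next
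lemma is the blow-up theorem of \cite{ABBGZ}. We include its short proof.

\begin{lemma}\label{lem:blowup}
A blow-up $(\cA,\cB)$ of an $(r,s)$-frame is an $(r,s)$-loom. If $g$ and $h$ are
fractional covers of $\cP$ and $\cQ$ respectively, then
\begin{align*}
\tau^*(\cA)&\le\sum_{x\in X} g(x)\,\tau^*(\cA_x)\le\sum_{x\in X} g(x)\,w(x),\\
\tau^*(\cB)&\le\sum_{x\in X} h(x)\,\tau^*(\cB_x)\le\sum_{x\in X} h(x)\,u(x).
\end{align*}
\end{lemma}

\begin{proof}
Uniformity and orthogonality are immediate. For a vertex set $C$, let $X_C$ be the
set of those $x\in X$ for which $C$ covers $\cA_x$. Then $C$ covers $\cA$ if and
only if $X_C$ covers $\cP$. In this case $|C|\ge w(X_C)\ge s$, because
$\tau(\cA_x)=w(x)$. We have $|C|=s$ exactly when $X_C\in\cQ$ and $C$ is a union of
minimum covers of the hypergraphs $\cA_x$, one for each $x\in X_C$. This means
that $C\in\cB$.

If $g_x$ is an optimal fractional cover of $\cA_x$, then $\sum_x g(x)\,g_x$ is a
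fractional cover of $\cA$, which gives the bound on $\tau^*(\cA)$. The statements
about covers of $\cB$ are symmetric.
\end{proof}

Two further tools let us pass from one counterexample to larger uniformities. The
first is a special case of the composition of looms in \cite{ABBGZ}.

\begin{lemma}\label{lem:pad}
Let $(\cA,\cB)$ be an $(r,s)$-loom, and let $r'\ge r$ and $s'\ge s$. Then there is
an $(r',s')$-loom $(\cA',\cB')$ with
\[\tau^*(\cA')\le\tau^*(\cA)+s'-s\quad\textrm{and}\quad
  \tau^*(\cB')\le\tau^*(\cB)+r'-r.\]
\end{lemma}

\begin{proof}
By induction and symmetry we may assume $(r',s')=(r,s+1)$. Take the frame
$\cP=\{\{1\},\{2\}\}$, $\cQ=\{\{1,2\}\}$ with $u=(r,r)$ and $w=(s,1)$. Blow it up
by $(\cA,\cB)$ and the standard $(r,1)$-loom, and use Lemma \ref{lem:blowup} with
$g=(1,1)$ and $h=(1,0)$.
\end{proof}

The second tool is essentially \cite[Theorem 2.6]{ABBGZ}. For looms it has the
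following direct proof.

\begin{lemma}\label{lem:union}
Let $(\cA,\cB)$ be an $(r,s)$-loom with $r\le s$. If $\tau^*(\cA)<s$ and
$\tau^*(\cB)<s$, then $\tau^*(\cA\cup\cB)<s$.
\end{lemma}

\begin{proof}
Suppose that $\cA\cup\cB$ has a fractional matching $f_1+f_2$, where $f_1$ is
supported on $\cA$ and has total weight $x$, $f_2$ is supported on $\cB$ and has
total weight $y$, and $x+y\ge s$. By assumption $x,y<s$, so $x,y>0$. Let
$\alpha_v$ and $\beta_v$ be the sums of $f_1$ and $f_2$ over the edges through $v$.
Then $\sum_v\alpha_v=rx$ and $\sum_v\beta_v=sy$, while orthogonality gives
$\sum_v\alpha_v\beta_v=xy$. Since $\alpha_v+\beta_v\le1$,
\[(x+y)^2\alpha_v\beta_v+(y\alpha_v-x\beta_v)^2
 =(y^2\alpha_v+x^2\beta_v)(\alpha_v+\beta_v)\le y^2\alpha_v+x^2\beta_v .\]
Summing over $v$ we get
\[(x+y)^2xy+\sum_v(y\alpha_v-x\beta_v)^2\le xy(ry+sx)\le(x+y)^2xy .\]
Hence $y\alpha_v=x\beta_v$, and so $\frac{x+y}{x}\alpha_v=\alpha_v+\beta_v\le1$ for
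every $v$. Thus $\frac{x+y}{x}f_1$ is a fractional matching of $\cA$ of total
weight at least $s$, a contradiction.
\end{proof}

\section{The case \texorpdfstring{$r,s\ge7$}{r,s >= 7}}\label{sec:seven}

\begin{theorem}\label{thm:all7}
For all $r,s\ge7$ there is an $(r,s)$-loom $(\cA,\cB)$ with $\tau^*(\cA)<s$,
$\tau^*(\cB)<r$ and $\tau^*(\cA\cup\cB)<\max(r,s)$.
\end{theorem}

By Lemmas \ref{lem:pad} and \ref{lem:union}, a single example is enough.

\begin{theorem}\label{thm:seven}
There is a $(7,7)$-loom $(\cA,\cB)$ on $50$ vertices with
$\tau^*(\cA\cup\cB)\le 20/3$.
\end{theorem}

\begin{proof}
Consider the complete directed graph on $[5]$. Let $X$ consist of its $20$ arcs
and of the $10$ three-element subsets of $[5]$, which we call \emph{triples}. Each
triple $T$ gives two edges of $\cP$ and two edges of $\cQ$.
\begin{itemize}
\item An edge of $\cP$ consists of the element $T$ together with either the six
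arcs leaving $T$ or the six arcs entering $T$.
\item An edge of $\cQ$ consists of the element $T$ together with the three arcs of
one of the two directed triangles on $T$.
\end{itemize}
A directed triangle on $T$ neither leaves nor enters $T$. A directed triangle on any
other triple has points both inside and outside $T$, so it leaves $T$ once and
enters $T$ once. Hence $\cP$ and $\cQ$ are orthogonal.

Let $u=1$ on $X$. Let $w=2$ on the arcs and $w=1$ on the triples. The edges of
$\cP$ have $u$-weight $7$ and the edges of $\cQ$ have $w$-weight $7$, so the next
two claims show that we have a $(7,7)$-frame.

\begin{claim}
Every cover $C$ of $\cQ$ with $|C|\le7$ belongs to $\cP$.
\end{claim}

\begin{proof}
Let $C$ consist of $k$ arcs and $\ell$ triples. For $S\subseteq[5]$ let $m(S)$ be
the number of arcs of $C$ with both ends in $S$. The two directed triangles on a
triple share no arc, so $m(T)\ge2$ for every triple $T\notin C$. Each arc lies in
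three triples, hence
\[3k=\sum_T m(T)\ge2(10-\ell).\]
Together with $k+\ell\le7$, this leaves two possibilities.

If $(k,\ell)=(7,0)$, then one triple $T_0$ has $m(T_0)=3$. If $(k,\ell)=(6,1)$,
then the triple $T_0\in C$ has $m(T_0)=0$. In both cases $m(T)=2$ for all
$T\ne T_0$. We may assume $T_0=\{1,2,3\}$. For $x\in\{4,5\}$ and distinct
$i,j\in T_0$ we have
\begin{equation}\label{eq:triple}
m(\{i,j\})+m(\{i,x\})+m(\{j,x\})=2 .
\end{equation}
Adding the three equations with $x=4$ shows that $m(T_0)$ is even. Therefore
$(k,\ell)=(6,1)$ and $m(T_0)=0$. Now (\ref{eq:triple}) gives $m(\{i,x\})=1$ for all
$i\in T_0$ and $x\in\{4,5\}$, and this accounts for all six arcs of $C$.

The two arcs of $C$ in a triple $T\neq T_0$ must meet both directed triangles on
$T$, so they do not form a directed path. Thus at each point of $[5]$ the arcs of
$C$ are all outgoing or all incoming. Consequently the six arcs all leave $T_0$ or
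all enter $T_0$, that is, $C\in\cP$.
\end{proof}

\begin{claim}
Every cover $C$ of $\cP$ with $w(C)\le7$ belongs to $\cQ$.
\end{claim}

\begin{proof}
Again let $C$ consist of $k$ arcs and $\ell$ triples, so $2k+\ell\le7$. Every
triple not in $C$ is left by an arc of $C$ and entered by an arc of $C$. An arc
leaves three triples and enters three triples, so $3k\ge10-\ell$. This forces $k=3$
and $\ell=1$. Moreover, no arc of $C$ leaves or enters the triple $T_0\in C$, and
every other triple is left exactly once and entered exactly once.

If two arcs have the same tail, or have no common end, then both leave the triple
obtained by deleting their heads from $[5]$. If they have the same head, then both
enter the triple obtained by deleting their tails. Hence the three arcs of $C$ have
distinct tails and distinct heads, and any two have a common end. In particular
they lie all inside $T_0$ or all inside $[5]-T_0$. The latter set spans only two
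arcs. So the three arcs form a directed triangle on $T_0$, that is, $C\in\cQ$.
\end{proof}

Let $(\cA,\cB)$ be the standard blow-up, which is a $(7,7)$-loom by Lemma
\ref{lem:blowup}. It has two vertices for each arc and one for each triple, $50$ in
total. An edge of $\cA$ contains one copy of each of six arcs, and an edge of $\cB$
contains both copies of three arcs. Thus weight $1/6$ on each of the $40$ copies of
arcs is a fractional cover of $\cA\cup\cB$, and its total weight is $20/3$.
\end{proof}

\begin{remark}
To deduce the Gy\'arf\'as--Lehel conjecture, it would be enough to know that an
$(r,r)$-loom has fewer than $r(2r-1)$ vertices, since each partite class is a cover.
However, no bound of order $r^2$ holds. Repeatedly blowing up the loom of Theorem
\ref{thm:seven} by itself gives a $(7^k,7^k)$-loom on $50^k$ vertices for every $k$.
\end{remark}

\section{Looms with bounded fractional covering number}\label{sec:bounded}

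In this section we show that the conjectured value $r$ cannot be replaced by any
lower bound tending to infinity. We have not optimized the constant.

\begin{theorem}\label{thm:bounded}
For every $r\ge1$ there is an $(r,r)$-loom $(\cA,\cB)$ with
$\tau^*(\cA\cup\cB)<1222$.
\end{theorem}

First we make the fractional covering number small on one side, while keeping the
two uniformities within a constant factor of each other.

\begin{lemma}\label{lem:oneside}
For every $t\ge1$ there is a $(4t+1,\,66t-15)$-loom $(\cA,\cB)$ with
$\tau^*(\cB)<6$.
\end{lemma}

\begin{proof}
Take a board with $6t$ rows and $4t-1$ columns, and divide the rows into six groups
of size $t$. The union of two different groups is called a \emph{band}. There are
$15$ bands, and any two rows lie in a common band. The set $X$ consists of
\begin{itemize}
\item the cells of the board, each of $u$-weight $1$;
\item an element $x_i$ of $u$-weight $2$ for every row $i$;
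\item an element $z_{I,j}$ of $u$-weight $2t+1$ for every band $I$ and column $j$.
\end{itemize}
Let $R_i$ consist of $x_i$ and the cells of row $i$. Let $K_{I,j}$ consist of
$z_{I,j}$ and the $2t$ cells of column $j$ in the band $I$. These sets are the edges
of $\cP$. Each has $u$-weight $4t+1$, and $|\cP|=6t+15(4t-1)=66t-15$.

Let $\cQ$ be the family of exact covers of $\cP$. Call a set of cells
\emph{scattered} if no two of them share a row or a column. The cells of an exact
cover form a scattered set. Conversely, a scattered set $M$ extends to a unique
exact cover: we add $x_i$ whenever $M$ misses $R_i$, and $z_{I,j}$ whenever $M$
misses $K_{I,j}$.

For $x\in X$ let $w(x)$ be the number of edges of $\cP$ containing $x$. A cover $C$
of $\cP$ has $w(C)=\sum_{p\in\cP}|C\cap p|\ge|\cP|$, with equality if and only if it
is exact. So condition (ii) of Definition \ref{def:frame} holds with $s=66t-15$.
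Condition (i) follows from the next claim.

\begin{claim}
If $Z\subseteq X$, $u(Z)\le4t+1$ and $Z\notin\cP$, then some edge of $\cQ$ is
disjoint from $Z$.
\end{claim}

\begin{proof}
We need a scattered set that avoids $Z$, meets $R_i$ whenever $x_i\in Z$, and meets
$K_{I,j}$ whenever $z_{I,j}\in Z$. Call row $i$ \emph{required} if $x_i\in Z$, and
let $k$ be the number of required rows. By the assumptions, $Z$ contains no edge of
$\cP$, and it contains at most one element $z_{I,j}$.

\medskip
\par \textbf{Case 1: } $Z$ contains no element $z_{I,j}$.

If $k=0$, take the empty set. If $k=1$, take a cell of the required row outside $Z$,
which exists as $Z$ contains no edge. If $k\ge2$, choose cells in the required rows
one by one. The set $Z$ has at most $4t+1-2k$ cells, and at each step at most $k-1$
columns have been used. So at most $4t-k<4t-1$ cells of the current row are
unavailable, and the choice can be made.

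\medskip
\par \textbf{Case 2: } $z_{I,j}\in Z$.

First choose a cell of $K_{I,j}$ outside $Z$. Then choose cells one by one in the
required rows not containing this cell. Now $Z$ has at most $2t-2k$ cells, and at
each step at most $k$ columns have been used. So at most $2t-k<4t-1$ cells of the
current row are unavailable.
\end{proof}

We have obtained a $(4t+1,\,66t-15)$-frame; let $(\cA,\cB)$ be its standard
blow-up. A scattered set has at most $4t-1$ cells, so every edge of $\cQ$ contains
at least $2t+1$ of the elements $x_i$. Therefore weight $1/(2t+1)$ on each $x_i$ is
a fractional cover of $\cQ$. Lemma \ref{lem:blowup} gives
$\tau^*(\cB)\le 12t/(2t+1)<6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Every $(r,r)$-loom has $\tau^*(\cA\cup\cB)\le\tau^*(\cA)+\tau^*(\cB)\le2r$, so we
may assume $r\ge255$. Choose $t\ge1$ such that $n=17(4t+1)$ satisfies
$0\le r-3n\le203$.

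We first equalize the uniformities. Blow up the standard $(17,1)$-loom by $17$
copies of the loom of Lemma \ref{lem:oneside}. By Lemma \ref{lem:blowup} with
$h\equiv1$, we get an $(n,\,66t-15)$-loom whose second hypergraph has
$\tau^*<17\cdot6=102$. As $66t-15<n$, Lemma \ref{lem:pad} turns it into an
$(n,n)$-loom $(\cA_0,\cB_0)$ with $\tau^*(\cB_0)<102$.

Next we treat both sides at once. On the $3\times3$ grid, let $\cP$ consist of the
three rows and the three columns, and let $\cQ$ consist of the six sets having one
cell in each row and each column. This is a $(3,3)$-loom \cite{ABBGZ}. Indeed, the
minimum covers of $\cP$ are clearly the edges of $\cQ$, and by Hall's theorem a cover
of $\cQ$ contains a row, a column or a $2\times2$ subgrid. The set
\[Y=\{(1,2),(1,3),(2,1),(3,1)\}\]
covers $\cP$, the set $Y'=\{2,3\}\times\{2,3\}$ covers $\cQ$, and
$Y\cap Y'=\emptyset$. Blow up the grid, using copies of the reversed loom
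$(\cB_0,\cA_0)$ at the cells of $Y$ and copies of $(\cA_0,\cB_0)$ at the other five
cells. Apply Lemma \ref{lem:blowup}, with $g$ and $h$ the indicator functions of $Y$
and $Y'$. We get a $(3n,3n)$-loom in which both hypergraphs have
$\tau^*<4\cdot102=408$.

Finally, Lemma \ref{lem:pad} gives an $(r,r)$-loom $(\cA,\cB)$ in which both
hypergraphs have $\tau^*<408+203=611$. Hence $\tau^*(\cA\cup\cB)<1222$.
\end{proof}

\section{The loom conjecture in the case \texorpdfstring{$r=3$}{r = 3}}\label{sec:three}

We now show that the conjecture fails already when one of the two hypergraphs is
$3$-uniform.

\begin{theorem}\label{thm:three}
There is a $(3,29)$-loom $(\cA,\cB)$ with $\tau^*(\cA)\le 57/2$. Moreover,
Conjecture \ref{conj:loom} fails for every pair $(r,s)$ with $\min(r,s)\ge3$ and
$\max(r,s)\ge29$.
\end{theorem}

\begin{remark}\label{rem:two}
The number $3$ is best possible. For $r=1$ the only loom is the standard one. For
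$r=2$ the graph $\cA$ has an exact cover, so it is bipartite, and by K\H onig's
theorem it has a matching of size $s$. Thus $\tau^*(\cA)=s$. This matching is
perfect, as every vertex lies in a minimum cover. Hence the complement of an edge of
$\cB$ is again a minimum cover of $\cA$, and $\tau^*(\cB)=2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:three}]
In this proof we write small sets as words. Let $\cG$ be the hypergraph on
$\{a,b,c,1,\dots,9\}$ with the edges
\[abc,\qquad a12,\quad 349,\quad b57,\quad b68,\qquad 135,\quad 246 .\]
We call $a12$, $349$, $b57$, $b68$ \emph{heavy}, and $135$, $246$ \emph{light}.
These six edges are a variant of the ``true implies false'' configuration of Kochen
and Specker \cite{KS}. The property we need is this:
\begin{itemize}
\item[$(*)$] a cover of $\cG$ containing $a$ and $b$ meets some heavy edge at least
twice.
\end{itemize}
Indeed, if the cover meets each of $a12$, $b57$, $b68$ only once, then it avoids
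$1,2,5,6$. To meet the light edges it must then contain both $3$ and $4$.

The following nine sets are exact covers of $\cG$:
\begin{equation}\label{eq:nine}
\begin{gathered}
b14,\quad b23,\qquad a569,\quad a367,\quad a458,\\
c1679,\quad c2589,\quad c1478,\quad c2378 .
\end{gathered}
\end{equation}

\begin{claim}\label{cl:gadget}
If a set $Z$ of at most three vertices meets all the sets in (\ref{eq:nine}), then
$Z\in\cG$.
\end{claim}

\begin{proof}
If $b\notin Z$, then $Z$ contains one of $1,4$ and one of $2,3$. If $b\in Z$, then
$Z$ also contains one of $a,5,6,9$. So $Z$ contains one of the eight pairs in the
table below. The listed sets that miss this pair must all contain the third vertex of $Z$.
\begin{center}
\begin{tabular}{c|l|c}
pair & sets in (\ref{eq:nine}) missing the pair & their intersection\\ \hline
$12$ & $a569,\ a367,\ a458$ & $a$\\
$13$ & $a569,\ a458,\ c2589$ & $5$\\
$24$ & $a569,\ a367,\ c1679$ & $6$\\
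$34$ & $a569,\ c1679,\ c2589$ & $9$\\
$ab$ & $c1679,\ c2589,\ c1478,\ c2378$ & $c$\\
$b5$ & $a367,\ c1679,\ c1478,\ c2378$ & $7$\\
$b6$ & $a458,\ c2589,\ c1478,\ c2378$ & $8$\\
$b9$ & $a367,\ a458,\ c1478,\ c2378$ & $\emptyset$
\end{tabular}
\end{center}
The last line is impossible, and the other lines give the seven edges of $\cG$.
\end{proof}

Take a set $e=\{v_1,v_2,v_3\}$ and three copies $\cG_1,\cG_2,\cG_3$ of $\cG$ that
are disjoint outside $e$. In $\cG_i$ the roles of $a,b,c$ are played by
$v_i,v_{i+1},v_{i+2}$, with indices modulo $3$. Let
$\cP=\cG_1\cup\cG_2\cup\cG_3$, and let $\cQ$ be the family of exact covers of
$\cP$. Besides $e$, the hypergraph $\cP$ has $12$ heavy and $6$ light edges.

\begin{claim}
If $|Z|\le3$ and $Z\notin\cP$, then some edge of $\cQ$ is disjoint from $Z$.
\end{claim}

\begin{proof}
By cyclic symmetry we may assume that each of $\cG_2$ and $\cG_3$ has at most one
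vertex in $Z-e$. The set $Z\cap V(\cG_1)$ is not an edge, so by Claim
\ref{cl:gadget} some exact cover of $\cG_1$ avoids $Z$. Let $v$ be its vertex in
$e$. For each of the letters $a,b,c$, the sets in (\ref{eq:nine}) containing that
letter have no other common vertex. Hence $\cG_2$ and $\cG_3$ also have exact covers
containing $v$ and avoiding $Z$. The union of the three covers belongs to $\cQ$.
\end{proof}

Thus condition (i) of Definition \ref{def:frame} holds with $u\equiv1$ and $r=3$.
Let $w=5$ on $e$. In each copy of $\cG$, let $w=3$ on $1,\dots,6$ and $w=2$ on
$7,8,9$. Comparing coefficients, we see that every function $g$ on $V(\cP)$ satisfies
\begin{equation}\label{eq:weight}
\sum_x g(x)\,w(x)=2\sum_{p\textrm{ heavy}}g(p)+\sum_{p\textrm{ light}}g(p)-g(e).
\end{equation}

Apply (\ref{eq:weight}) to the indicator function of a cover $C$ of $\cP$. If
$|C\cap e|=1$, then $w(C)\ge24+6-1=29$, with equality if and only if $C$ is exact.
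If $|C\cap e|=2$, then $(*)$ applies in one of the copies, so $w(C)\ge26+6-2=30$. If
$|C\cap e|=3$, then $(*)$ applies in all three copies, so $w(C)\ge30+6-3=33$.
Therefore condition (ii) holds with $s=29$, and the standard blow-up $(\cA,\cB)$ is
a $(3,29)$-loom.

Now let $g=1/2$ on $e$. In each copy of $\cG$, let $g=1/4$ on $1,2,3,4$, let $g=1/2$
on $5,6,9$, and let $g=0$ on $7,8$. Then $g(p)=1$ for every heavy or light edge $p$,
and $g(e)=3/2$. So $g$ is a fractional cover of $\cP$. By Lemma \ref{lem:blowup} and
(\ref{eq:weight}),
\[\tau^*(\cA)\le24+6-\frac32=\frac{57}{2}.\]

For the second assertion we may assume $3\le r\le s$ and $s\ge29$. If $r=s$, we use
Theorem \ref{thm:all7}. If $r<s$, then Lemma \ref{lem:pad} gives an $(r,s)$-loom
$(\cA',\cB')$ with $\tau^*(\cA')\le s-1/2$ and $\tau^*(\cB')\le r<s$. By Lemma
\ref{lem:union}, $\tau^*(\cA'\cup\cB')<s$.
\end{proof}

\begin{remark}
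After Theorems \ref{thm:all7} and \ref{thm:three}, any pair $r\le s$ for which
Conjecture \ref{conj:loom} is undecided has $3\le r\le6$ and $s\le28$. We have no
reason to believe that $29$ is the smallest value of $s$ for which it fails with $r=3$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{ABBGZ}
R.~Aharoni, E.~Berger, J.~Briggs, H.~Guo and S.~Zerbib,
Looms,
\emph{Discrete Math.} 347 (2024); arXiv:2309.03735.

\bibitem{AK}
R.~Aharoni and O.~Kessler,
On a possible extension of Hall's theorem to bipartite hypergraphs,
\emph{Discrete Math.} 84 (1990), 309--313.

\bibitem{CFGLT}
G.~Chen, S.~Fujita, A.~Gy\'arf\'as, J.~Lehel and \'A.~T\'oth,
Around a biclique cover conjecture,
arXiv:1212.6861 (2012).

\bibitem{Guo}
H.~Guo,
Looms of uniformity four,
arXiv:2612.30945 (2026).

\bibitem{Gy}
A.~Gy\'arf\'as,
Partition covers and blocking sets in hypergraphs (in Hungarian),
\emph{MTA SZTAKI Tanulm\'anyok} 71 (1977).

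\bibitem{KS}
S.~Kochen and E.~P.~Specker,
The problem of hidden variables in quantum mechanics,
\emph{J. Math. Mech.} 17 (1967), 59--87.

\end{thebibliography}

\end{document}
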